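# Intermediate Logics of Simple Types: Parallelism Is Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avron proposed in 1991 that logics between intuitionistic and classical logic can serve as bases for parallel λ-calculi. We prove an exact form of this thesis. One calculus, the λμ-calculus with parallel composition, gives a Curry–Howard correspondence for every intermediate logic with a structural hypersequent calculus, for the disjunction-free fragment of every intermediate logic, and for first-order Gödel logic. Its reduction rules do not depend on the logic. It is confluent and strongly normalizing, and its normal proofs have the subformula property. Conversely, parallel composition cannot be removed: a language of sequential λμ-programs that proves one non-intuitionistic implicational formula proves every classical tautology. We also characterize the number of threads that a logic requires. Gödel logic requires two, and the logic of depth $k$ requires exactly $k$.

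## I. Introduction

Intuitionistic proofs are functional programs. Classical proofs are functional programs that can also jump [14, 20]. Between intuitionistic logic $\mathbf{IL}$ and classical logic $\mathbf{CL}$ lie continuum many other logics. Which feature of programming accounts for them?

### Avron's thesis and previous work

Avron's answer was parallelism [5]. His main example was Gödel logic $\mathbf G$, which extends $\mathbf{IL}$ by $(A\to B)\vee(B\to A)$.

After attempts that lacked analyticity or a matching term calculus [1, 7, 15], Aschieri, Ciabattoni and Genco gave a parallel calculus $\lambda_{\mathrm G}$ for $\mathbf G$ [2]. It has a terminating reduction strategy and the subformula property. They left strong normalization open, and they proposed extending the correspondence to the logics formalized by hypersequents. They later treated a class of disjunctive axioms [3]. For proofs without nested communication they obtained strong normalization, by dropping the reductions that give the subformula property [4]. These three calculi are not confluent, and their communication rules are tailored to the axioms.

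Two questions remain. First, how far does the thesis extend? Hypersequents miss some very simple logics, such as those of bounded depth [17]. Second, is parallelism needed at all? Exhibiting a parallel calculus for $\mathbf G$ does not exclude a sequential one. Indeed, every theorem of $\mathbf G$ has a sequential classical proof.

### $\lambda\mu_\parallel$: one calculus for all the logics

We add parallel composition $\parallel$ to the λμ-calculus and call the result $\lambda\mu_\parallel$. A *program* is a closed term that can be given a type. A *language* is a set of programs that contains the intuitionistic ones and is closed under well-typed application and under reduction. Its *logic* is the set of types of its members.

Programs do not carry their types. If they did, the classical proofs of the theorems of any logic would trivially form a language for that logic.

**Theorem 1 (Sufficiency).** *Typed terms of $\lambda\mu_\parallel$ are confluent and strongly normalizing, and the normal ones have the subformula property. For every nonempty elementary class $\mathcal K$ of Kripke frames there is a language $\mathcal S_{\mathcal K}$ whose logic is the logic of $\mathcal K$. This covers:*

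1. *every intermediate logic with a cut-free structural hypersequent calculus;*
2. *every intermediate logic axiomatized by disjunction-free formulas, and hence the disjunction-free fragment of every intermediate logic;*
3. *first-order Gödel logic, once quantifiers are added.*

The types of $\lambda_{\mathrm G}$ are built from $\to,\wedge,\bot$. For these types, item 2 leaves no logic out.

**Theorem 2 (Necessity).** *If no program of a language contains $\parallel$, then its logic either is $\mathbf{CL}$ or has the same implicational theorems as $\mathbf{IL}$. In particular, its logic is not $\mathbf G$.*

Thus sequential control yields exactly two implicational logics, and parallel control yields all of them. Theorem 2 is the case $k=1$ of Theorem VII.2, which determines when a logic has a non-intuitionistic implicational proof with $k$ threads.

Several ingredients are borrowed:

- The sequential calculus is Parigot's [20], written with stacks as in [11].
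- Danos and Krivine [12] used parallel processes to describe the classical realizers of disjunctive tautologies.
- Crolard [10] and Reed and Pfenning [21] restricted the variables visible after a jump, to obtain constructive forms of control. Our *safety* condition extends their idea to parallel composition and arbitrary frames.
- Labelled sequent calculi for intermediate logics are due to Dyckhoff and Negri [13], and our completeness proof is in that tradition. Here neither programs nor reductions mention labels or frame conditions.
- Section VII combines the subframe formulas of Fine and Zakharyaschev [8, 23] with Böhm's method of probing a term by well-chosen arguments.

Theorem 2 cannot be read off the most general type of a single proof. Nakamura and Matsuda found a tautology that is minimal under substitution and axiomatizes a logic strictly between $\mathbf{IL}$ and $\mathbf{CL}$ [19]. The collapse comes from closure under reduction.

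## II. Preliminaries on Intermediate Logics

Formulas are built from atoms and $\bot$ by $\to,\wedge,\vee$. We put $\neg A=A\to\bot$ and $\top=\neg\bot$. A formula is **implicational** if it is built from atoms by $\to$ alone. An **intermediate logic** is a set of formulas between $\mathbf{IL}$ and $\mathbf{CL}$, endpoints included, that is closed under modus ponens and substitution.

A **frame** is a nonempty partial order. Kripke models and forcing $\Vdash$ are defined as usual. The logic of a class of frames is the set of formulas valid on all of them. A class is **elementary** if it is axiomatized by first-order sentences about $\le$.

Gödel logic is the logic of linear frames. The logic $\mathbf{BD}_k$ is that of frames with no chain of $k+1$ points. The logic $\mathbf{BW}_k$ is that of rooted frames with no antichain of $k+1$ points.

We use two known facts.

- **(F1)** A formula outside $\mathbf{IL}$ fails at the root of a model on a finite tree [8].
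- **(F2)** A logic axiomatized over $\mathbf{IL}$ by disjunction-free formulas is the logic of its frames [18], and these frames form an elementary class [23].

## III. The $\lambda\mu_\parallel$-Calculus

### A. Types and reductions

There are three sorts of **expressions**. Terms produce values and stacks consume them. A process joins a term to a stack, or runs two processes in parallel.

$$
\begin{aligned}
t,s&::=x\mid \lambda x.t\mid\langle t_0,t_1\rangle\mid \iota_i\,t\mid\mu\alpha.P\\
\sigma&::=\alpha\mid s\cdot\sigma\mid\pi_i\cdot\sigma\mid[x_0.P_0,\,x_1.P_1]\mid\mathsf{efq}\\
P,Q&::=t\star\sigma\mid P\parallel Q
\end{aligned}
$$

Here $i\in\{0,1\}$, $x$ is a **variable** and $\alpha$ is a **continuation**. Both are called **names**. An expression with $k-1$ occurrences of $\parallel$ has $k$ **threads**. It is **sequential** if $k=1$.

A context $\Gamma$ is a finite set of declarations $x:A$ and $\alpha:A^\perp$ of distinct names. The typing rules are as follows.

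| Formula $A$ | Terms of type $A$ | Stacks of type $A^\perp$ |
|---|---|---|
| any | $x$, if $x:A$ is declared | $\alpha$, if $\alpha:A^\perp$ is declared |
| any | $\mu\alpha.P$, if $P$ is typed under $\alpha:A^\perp$ | |
| $B\to C$ | $\lambda x.t$, if $t:C$ under $x:B$ | $s\cdot\sigma$, if $s:B$ and $\sigma:C^\perp$ |
| $B_0\wedge B_1$ | $\langle t_0,t_1\rangle$, if each $t_i:B_i$ | $\pi_i\cdot\sigma$, if $\sigma:B_i^\perp$ |
| $B_0\vee B_1$ | $\iota_i t$, if $t:B_i$ | $[x_0.P_0,x_1.P_1]$, if each $P_i$ is typed under $x_i:B_i$ |
| $\bot$ | | $\mathsf{efq}$ |

The process $t\star\sigma$ is typed if $t:A$ and $\sigma:A^\perp$ for some $A$. The process $P\parallel Q$ is typed if both $P$ and $Q$ are.

The reduction rules apply in every context:

$$
\begin{aligned}
\lambda x.t\star s\cdot\sigma&\ \mapsto\ t[s/x]\star\sigma\\
\langle t_0,t_1\rangle\star\pi_i\cdot\sigma&\ \mapsto\ t_i\star\sigma\\
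\iota_i t\star[x_0.P_0,x_1.P_1]&\ \mapsto\ P_i[t/x_i]\\
\mu\alpha.P\star\sigma&\ \mapsto\ P[\sigma/\alpha]
\end{aligned}
$$

No rule chooses between the two sides of $\parallel$.

**Notation.** The eliminations of natural deduction are abbreviations:

$$
\begin{aligned}
t\,s&=\mu\alpha.(t\star s\cdot\alpha), & \mathsf{case}(t,x.s_0,y.s_1)&=\mu\alpha.(t\star[x.\,s_0\star\alpha,\ y.\,s_1\star\alpha]),\\
t\,\pi_i&=\mu\alpha.(t\star\pi_i\cdot\alpha), & \mathsf{abort}(t)&=\mu\alpha.(t\star\mathsf{efq}).
\end{aligned}
$$

A term is **intuitionistic** if it is built from variables by abstraction, pairing, injection and these four operations.

**Definition III.1 (Languages).** A **program** is a closed typable term. A **language** is a set $\mathcal S$ of programs such that:

1. $\mathcal S$ contains every intuitionistic program;
2. if $t,s\in\mathcal S$ and $t\,s$ is typable, then $t\,s\in\mathcal S$;
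3. if $t\in\mathcal S$ and $t\mapsto t'$, then $t'\in\mathcal S$.

Its **logic** $L(\mathcal S)$ is the set of all types of its members.

The set $L(\mathcal S)$ contains $\mathbf{IL}$ and is closed under modus ponens and substitution.

### B. Safety

Think of the worlds of a frame as events, ordered by causality. A variable is placed at the event where its value becomes available. A continuation is placed at the event where a computation waits for a value. Sending $x$ to $\alpha$ is safe when the first event precedes the second. A parallel composition is safe when at least one side is.

**Definition III.2 (Safety).** Fix a frame and a **placement** $\rho$ of names at worlds. Safety of terms and stacks at a world $w$ is defined by the following table.

| Expression | It is safe at $w$ when |
|---|---|
| $x$ | $\rho(x)\le w$ |
| $\lambda x.t$ | for every $v\ge w$, $t$ is safe at $v$ with $x$ placed at $v$ |
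| $\langle t_0,t_1\rangle$ | both $t_i$ are safe at $w$ |
| $\iota_i t$ | $t$ is safe at $w$ |
| $\mu\alpha.P$ | $P$ is safe with $\alpha$ placed at $w$ |
| $\alpha$ | $w\le\rho(\alpha)$ |
| $s\cdot\sigma$ | $s$ and $\sigma$ are both safe at some $v\ge w$ |
| $\pi_i\cdot\sigma$ | $\sigma$ is safe at $w$ |
| $[x_0.P_0,x_1.P_1]$ | each $P_i$ is safe with $x_i$ placed at $w$ |
| $\mathsf{efq}$ | always |

The process $t\star\sigma$ is safe if $t$ and $\sigma$ are safe at a common world. The process $P\parallel Q$ is safe if $P$ or $Q$ is safe.

A program is **safe on a frame** if it is safe at every world of the frame. We write $\mathcal S_{\mathcal K}$ for the set of programs that are safe on every frame in $\mathcal K$.

Safety does not refer to types. For each expression, it is defined by a first-order formula about $\le$ whose parameters are $w$ and the places of the free names.

**Lemma III.3 (Persistence and Substitution).**

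1. *Safety is preserved when a variable is moved to an earlier world, or a continuation to a later one.*
2. *A term safe at $w$ is safe at every $v\ge w$. A stack safe at $w$ is safe at every $v\le w$.*
3. *If $s$ is safe at $w$, then substituting $s$ for a variable placed at $w$ preserves safety. The same holds for a stack and a continuation.*

*Proof.* Every clause of Definition III.2 is monotone in the safety of the immediate subexpressions. The placement is consulted only in the clauses for $x$ and $\alpha$. This gives (1).

Item (2) follows by induction, using (1) for $\mu\alpha.P$ and $[x_0.P_0,x_1.P_1]$.

For (3), item (2) shows that the substituted expression is safe wherever the name was. Monotonicity of the clauses does the rest. ∎

**Theorem III.4 (Subject Reduction).** *Reduction preserves typing. It also preserves safety, for every frame, placement and world.*

*Proof.* The typing rules are syntax-directed and closed under typed substitution, so each reduction rule preserves typing. For safety it suffices, by monotonicity, to consider a safe redex.

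- Let $\lambda x.t$ and $s\cdot\sigma$ be safe at $w$. Then $s$ and $\sigma$ are safe at some $v\ge w$, and $t$ is safe at $v$ with $x$ placed at $v$. By Lemma III.3, $t[s/x]$ is safe at $v$.
- Let $\langle t_0,t_1\rangle$ and $\pi_i\cdot\sigma$ be safe at $w$. Then so are $t_i$ and $\sigma$.
- Let $\iota_i t$ and $[x_0.P_0,x_1.P_1]$ be safe at $w$. Then $t$ is safe at $w$, and $P_i$ is safe with $x_i$ placed at $w$. So $P_i[t/x_i]$ is safe.
- Let $\mu\alpha.P$ and $\sigma$ be safe at $w$. Then $P$ is safe with $\alpha$ placed at $w$. So $P[\sigma/\alpha]$ is safe. ∎

**Proposition III.5.** *For every class $\mathcal K$, the set $\mathcal S_{\mathcal K}$ is a language.*

*Proof.* If $t$ and $s$ are safe at $w$, so is $t\,s$: choose $w$ for each existential quantifier. The other eliminations behave in the same way. By induction, an intuitionistic term is therefore safe at $w$ whenever its free variables are placed at or below $w$. This gives the first two conditions of Definition III.1. Theorem III.4 gives the third. ∎

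## IV. The Subformula Property

**Theorem IV.1 (Subformula Property).** *In a typing derivation of a normal term $t:A$ in a context $\Gamma$, every formula is a subformula of $A$ or of a formula declared in $\Gamma$.*

*Proof.* Read upwards, each typing rule introduces only subformulas of its conclusion, except the rule for $s\star\sigma$.

Consider a typed normal process $s\star\sigma$. The term $s$ is not a $\mu$-abstraction. If $s$ is an abstraction, a pair or an injection, then $\sigma$ is a continuation, because any other stack of the matching type would form a redex. So $s$ or $\sigma$ is a name, and their common formula is already declared. The claim follows by induction from the root of the derivation. ∎

In particular, a normal program of implicational type contains no pairs, injections, projections, case stacks or $\mathsf{efq}$.

## V. The Normalization Theorem

**Theorem V.1 (Confluence and Strong Normalization).** *Reduction is confluent, and every typed expression is strongly normalizing.*

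*Proof.* The rules are left-linear and do not overlap. They form an orthogonal combinatory reduction system, and such systems are confluent [16].

For termination we use reducibility. Let $\mathsf{SN}$ be the set of strongly normalizing expressions. We define a set of stacks $\mathrm{St}(A)$ and a set of terms $\mathrm{Tm}(A)$ by induction on $A$. Put

$$\mathrm{Tm}(A)=\{t : t\star\sigma\in\mathsf{SN}\text{ for all }\sigma\in\mathrm{St}(A)\}.$$

The set $\mathrm{St}(A)$ consists of all continuations together with:

- for $A=B\to C$, the stacks $s\cdot\sigma$ with $s\in\mathrm{Tm}(B)$ and $\sigma\in\mathrm{St}(C)$;
- for $A=B_0\wedge B_1$, the stacks $\pi_i\cdot\sigma$ with $\sigma\in\mathrm{St}(B_i)$;
- for $A=B_0\vee B_1$, the stacks $[x_0.P_0,x_1.P_1]$ such that $P_i[s/x_i]\in\mathsf{SN}$ for both $i$ and all $s\in\mathrm{Tm}(B_i)$;
- for $A=\bot$, the stack $\mathsf{efq}$.

By induction on $A$, both sets lie in $\mathsf{SN}$ and $\mathrm{Tm}(A)$ contains all variables. Here we use that $x\star\sigma$ never becomes a redex.

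Next, *a redex $t\star\sigma$ is in $\mathsf{SN}$ if $t$, $\sigma$ and its contractum are.* Indeed, reductions inside $t$ and $\sigma$ terminate and keep the shape of the redex. An infinite reduction must therefore contract the outer redex at some point. The result is a reduct of the original contractum, which is impossible.

Let $\theta$ send each declared $x:B$ into $\mathrm{Tm}(B)$ and each declared $\alpha:B^\perp$ into $\mathrm{St}(B)$. We show by induction on typing derivations that $t\theta\in\mathrm{Tm}(A)$ if $t:A$, that $\sigma\theta\in\mathrm{St}(A)$ if $\sigma:A^\perp$, and that $P\theta\in\mathsf{SN}$ if $P$ is typed.

The cases of names, stacks and $t\star\sigma$ follow from the definitions. For $P\parallel Q$, reduction acts separately on the two sides.

Let $t$ be an abstraction, pair, injection or $\mu$-abstraction, and let $\sigma\in\mathrm{St}(A)$. The induction hypothesis, with bound names sent to themselves, gives $t\theta\in\mathsf{SN}$. If $t\theta\star\sigma$ is not a redex, then $\sigma$ is a continuation and the process is in $\mathsf{SN}$. If it is a redex, its contractum is in $\mathsf{SN}$ by the induction hypothesis and the definition of $\mathrm{St}(A)$. The observation above then applies.

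Finally, take $\theta$ to be the identity. ∎

## VI. Soundness and Completeness

**Theorem VI.1 (Soundness).** *If a program of type $A$ is safe on a frame, then $A$ is valid on that frame.*

*Proof.* Fix a model. Suppose that $\rho(x)\Vdash B$ for each declared $x:B$, and $\rho(\alpha)\nVdash B$ for each declared $\alpha:B^\perp$. We show by induction on typing derivations that:

- if $t:A$ is safe at $w$, then $w\Vdash A$;
- if $\sigma:A^\perp$ is safe at $w$, then $w\nVdash A$;
- no typed process is safe.

For names, use persistence of forcing.

For $\lambda x.t:B\to C$, let $v\ge w$ force $B$. Placing $x$ at $v$ keeps the assumption on $\rho$, so $v\Vdash C$. For $s\cdot\sigma$, some $v\ge w$ forces $B$ and not $C$.

For $\mu\alpha.P$, suppose that $w\nVdash A$. Then $\alpha$ may be placed at $w$, so $P$ is not safe, a contradiction. For a case stack, $w\Vdash B_i$ would likewise make $P_i$ unsafe.

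The two halves of $t\star\sigma$ cannot be safe at the same world, and neither side of $P\parallel Q$ is safe. The other cases are immediate. ∎

Every program is safe on the one-point frame. Hence the logic of any language is contained in $\mathbf{CL}$, and is an intermediate logic.

Parallel composition enters the converse through compactness: it turns finitely many processes into one that is safe whenever any of them is.

**Theorem VI.2 (Completeness).** *Let $\mathcal K$ be a nonempty elementary class. If $A$ is valid on $\mathcal K$, then some program in $\mathcal S_{\mathcal K}$ has type $A$.*

*Proof.* Suppose that there is no such program. A **position** in a frame is a context together with a placement of its names. We say that it **asserts** $B$ at $w$ if some $x:B$ is placed at $w$. It **denies** $B$ at $w$ if some $\alpha:B^\perp$ is placed at $w$. It is **stuck** if no process typed in its context is safe.

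Let $P_1,\dots,P_n$ be typed under $\alpha:A^\perp$. The program $\mu\alpha.(P_1\parallel\dots\parallel P_n)$ is not in $\mathcal S_{\mathcal K}$. So all the $P_i$ are unsafe for some placement of $\alpha$ in some frame of $\mathcal K$. By compactness, there are $F\in\mathcal K$ and $w_0\in F$ such that the position that only denies $A$ at $w_0$ is stuck. Passing to an elementary extension, we may assume that $F$ is $\omega$-saturated.

A stuck position in $F$ has the following stuck extensions. In each case, $x$ or $\alpha$ is the name that asserts or denies the compound formula, and the added names are fresh.

**(a)** *If it denies $B\to C$ at $w$, we can assert $B$ and deny $C$ at some $v\ge w$.*

Otherwise, for each $v\ge w$, some process typed with $y:B$ and $\beta:C^\perp$ is safe when both names are placed at $v$. Safety of these processes is expressed by formulas in $v$ over a fixed finite set of parameters. By saturation, finitely many of the processes cover all $v\ge w$. Let $P$ be their parallel composition. Then $\lambda y.\mu\beta.P\star\alpha$ is safe, a contradiction.

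**(b)** *If it asserts $B\to C$ at $w$, and $v\ge w$, we can deny $B$ at $v$ or assert $C$ at $v$.*

Otherwise some $P$ is safe with $\beta:B^\perp$ at $v$, and some $Q$ is safe with $y:C$ at $v$. The term $x\,(\mu\beta.P)$ has type $C$ and is safe at $v$. By Lemma III.3, $Q[x\,(\mu\beta.P)/y]$ is safe, a contradiction.

**(c)** *If it asserts $B_0\wedge B_1$ at $w$, we can assert any chosen $B_i$ at $w$. If it denies $B_0\vee B_1$ at $w$, we can deny any chosen $B_i$ at $w$.*

A safe process $P$ of the extension would give the safe process $P[x\,\pi_i/y]$, respectively $\iota_i(\mu\beta.P)\star\alpha$.

**(d)** *If it denies $B_0\wedge B_1$ at $w$, we can deny some $B_i$ at $w$. If it asserts $B_0\vee B_1$ at $w$, we can assert some $B_i$ at $w$.*

Safe processes $P_0,P_1$ of the two extensions would give the safe process $\langle\mu\beta.P_0,\mu\beta.P_1\rangle\star\alpha$, respectively $x\star[y.P_0,y.P_1]$.

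Moreover, a stuck position never asserts $\bot$, since $x\star\mathsf{efq}$ is safe. It never asserts a formula at $w$ and denies it at some $v\ge w$, since $x\star\alpha$ would be safe.

Now construct an increasing sequence of stuck positions, together with a chain of countable elementary substructures $F_0\subseteq F_1\subseteq\cdots$ of $F$. We require that $F_n$ contain the worlds of the $n$-th position. Only countably many instances of (a)–(d) arise when $v$ in (b) ranges over $F_\omega=\bigcup_n F_n$. We can therefore schedule the construction so that each instance is eventually treated.

The frame $F_\omega$ is an elementary substructure of $F$, so it belongs to $\mathcal K$. Let an atom hold at $v\in F_\omega$ if it is ever asserted at some $w\le v$. By induction on formulas, using (a)–(d), every formula is forced where it is asserted and is not forced where it is denied. Hence $w_0\nVdash A$. ∎

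Safety is first-order, so $\mathcal S_{\mathcal K}$ depends only on the first-order theory of $\mathcal K$. It follows that *the logics $L(\mathcal S_{\mathcal K})$, for nonempty $\mathcal K$, are exactly the logics of nonempty elementary classes.*

Item 2 of Theorem 1 now follows from (F2). For its second part, replace a logic $L$ by the logic axiomatized by the disjunction-free theorems of $L$. The two have the same disjunction-free fragment.

Item 1 follows from the next proposition. It is known [17], and we include a short proof.

**Proposition VI.3 (Hypersequent Logics).** *An intermediate logic defined by structural hypersequent rules is the logic of an elementary class.*

*Proof.* By [9], we may take the rules to be analytic. We use the following features of an analytic rule. Its conclusion has active components $1,\dots,n$, and no metavariable occurs twice in it. Each premise has one active component. The antecedent of that component consists of antecedent metavariables of the conclusion. Its succedent is empty, or is the succedent metavariable of some component $j$.

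For a premise, let $I$ be the set of components whose metavariables occur in its antecedent. Consider worlds $w_1,\dots,w_n\ge w_0$. They *meet* a premise with succedent $j$ if $w_i\le w_j$ for all $i\in I$. They meet a premise with empty succedent if $w_0$ and the $w_i$ with $i\in I$ have a common upper bound. Let $\mathcal K$ be the elementary class of frames in which, for each rule, every such tuple meets some premise.

The rules are sound on $\mathcal K$. In a model with root $w_0$, suppose that each component $i$ of the conclusion fails at $w_i$. Then a premise met by these worlds fails too.

It remains to show that the canonical frame of the logic belongs to $\mathcal K$. Suppose that prime theories $w_1,\dots,w_n\supseteq w_0$ meet no premise. For each premise with succedent $j$, choose $i\in I$ and a formula in $w_i\setminus w_j$. For each other premise, choose finitely many jointly inconsistent formulas from the $w_i$ with $i\in I$.

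Let $A_i\in w_i$ be the conjunction of the formulas chosen from $w_i$. Let $B_j$ be the disjunction of the formulas $\bigwedge_{i\in I}A_i$ over the premises with succedent $j$, or $\bot$ if there are none. By primeness, $B_j\notin w_j$.

Instantiate the antecedent metavariables of component $i$ by $A_i$, and its succedent metavariable by $B_i$. All the premises become derivable, so $\bigvee_j(A_j\to B_j)$ is a theorem. Some $A_j\to B_j$ then lies in $w_0\subseteq w_j$. Hence $B_j\in w_j$, a contradiction. ∎

Safety is a global correctness criterion, like those for proof nets. It need not be checked for a program assembled by natural deduction from safe programs for the axioms, because $\mathcal S_{\mathcal K}$ is a language. In general, it is certified by a first-order derivation from the axioms of $\mathcal K$. For implicational types it can be decided.

**Proposition VI.4 (Checking Proofs).** *Let $\mathcal K$ be the class of frames of finitely many implicational tautologies. It is decidable whether a normal program of implicational type belongs to $\mathcal S_{\mathcal K}$.*

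*Proof.* By Theorem IV.1, each stack in such a program has the form $s_1\cdot\ldots\cdot s_n\cdot\alpha$. By persistence, $t\star s_1\cdot\ldots\cdot s_n\cdot\alpha$ is safe exactly when $t,s_1,\dots,s_n$ are safe at $\rho(\alpha)$. So the safety of a program with $\ell$ λ-abstractions is expressed by a universal sentence with $\ell+1$ quantifiers.

By (F2) and Theorems VI.2 and V.1, each axiom has a normal program in $\mathcal S_{\mathcal K}$. By soundness, $\mathcal K$ is the class of frames on which these programs are safe. Thus $\mathcal K$ is closed under substructures, and it suffices to test its frames with at most $\ell+1$ points. ∎

## VII. The Necessity of Parallelism

We now consider arbitrary languages, without assuming that they are defined by safety. From any non-intuitionistic implicational proof we shall extract a pure exchange of messages with no more threads.

Let $M$ be a finite tree with root $r$. Take atoms $g_v,o_v$ for each node $v$, and take variables

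$$f_{u,v}:(g_v\to o_v)\to o_u\quad(u\le v),\qquad\qquad e_{v,u}:g_v\to o_u\quad(v\not\le u).$$

Let $E$ be a nonempty set of pairs $(v,u)$ with $v\not\le u$. The **exchange axiom** $X(M,E)$ is the implicational formula whose conclusion is $o_r$ and whose antecedents are the types of all the $f_{u,v}$ and of the $e_{v,u}$ with $(v,u)\in E$.

To define a program of this type, list the nodes other than $r$ as $v_1,\dots,v_n$, with parents before children. Let $u_j$ be the parent of $v_j$. Put

$$\mathsf{ex}(M,E)=\lambda\vec f.\lambda\vec e.\mu\gamma_r.N_1,\qquad N_j=f_{u_j,v_j}\star(\lambda a_{v_j}.\mu\gamma_{v_j}.N_{j+1})\cdot\gamma_{u_j},$$

where $N_{n+1}$ is the parallel composition of the processes $e_{v,u}\star a_v\cdot\gamma_u$ for $(v,u)\in E$. This program is normal and has $|E|$ threads.

**Lemma VII.1.** *For a frame $F$, the following are equivalent.*

1. *$X(M,E)$ is valid on $F$.*
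2. *For every monotone $h:M\to F$, there is $(v,u)\in E$ with $h(v)\le h(u)$.*
3. *$\mathsf{ex}(M,E)$ is safe on $F$.*

*Proof.* Suppose that $h$ violates (2). Let $g_v$ hold exactly at the worlds $\ge h(v)$, and let $o_u$ fail exactly at the worlds $\le h(u)$.

If $u\le v$ and $o_u$ fails at a world, that world lies below $h(v)$, where $g_v$ holds and $o_v$ fails. So the type of $f_{u,v}$ holds everywhere. The type of $e_{v,u}$ holds everywhere when $(v,u)\in E$, because $h(v)\not\le h(u)$. Since $o_r$ fails at $h(r)$, (1) fails.

Assume (2), and unfold the safety of $\mathsf{ex}(M,E)$. The variables $\vec f,\vec e$ are placed at or below the world $h(r)$ of $\gamma_r$. Each pair $a_{v_j},\gamma_{v_j}$ is placed at an arbitrary world $h(v_j)\ge h(u_j)$. The resulting map $h$ is monotone, so one thread of $N_{n+1}$ is safe. This proves (3).

Finally, (3) implies (1) by soundness. ∎

Taking $h$ to be the identity shows that $X(M,E)\notin\mathbf{IL}$.

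**Theorem VII.2 (Extraction).** *For an intermediate logic $L$ and $k\ge1$, the following are equivalent.*

1. *Some language $\mathcal S$ with $L(\mathcal S)\subseteq L$ contains a normal program that has at most $k$ threads and an implicational type outside $\mathbf{IL}$.*
2. *$L$ contains an exchange axiom $X(M,E)$ with $|E|\le k$.*

*Proof.* Assume (2), and let $\mathcal K$ be the class of frames of $X(M,E)$. Then $\mathsf{ex}(M,E)\in\mathcal S_{\mathcal K}$ by Lemma VII.1. By soundness and (F2), $L(\mathcal S_{\mathcal K})\subseteq L$.

Assume (1). Let $t\in\mathcal S$ be the program and $A$ its type. By (F1), there is a model on a finite tree $M$ whose root $r$ does not force $A$. We turn this model into an intuitionistic program and apply that program to $t$.

*Step 1: the test program.* For an atom $p$, let $p^*$ be the conjunction of the $o_u$ with $u\nVdash p$, nested to the right and ending in $\top$. We write $\langle d_u\rangle_u$ for a tuple of this type, with last component $\lambda x.x$. We write $\pi_u$ for the sequence of projections that selects $o_u$. Extend $*$ to implicational formulas as a substitution.

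Let $B=B_1\to\dots\to B_n\to p$ be a subformula of $A$, with $n\ge0$. Call a node a *witness* for $B$ if it forces $B_1,\dots,B_n$ and not $p$. Every node $u\nVdash B$ has a witness $v\ge u$, and we fix one.

We define three families of expressions by recursion on $B$. They use names $a:g_v$, $\gamma:o_v^\perp$ and $y:B^*$.

- If $v$ is a witness for $B$, define a stack of type $(B^*)^\perp$:
$$\Sigma(B,v,a,\gamma)=D(B_1,v,a)\cdot\ldots\cdot D(B_n,v,a)\cdot\pi_v\cdot\gamma .$$

- If $u\nVdash B$ and $v$ is the chosen witness above $u$, define a term of type $o_u$:
$$U(B,u,y)=\mu\delta.\bigl(f_{u,v}\star(\lambda a.\mu\gamma.(y\star\Sigma(B,v,a,\gamma)))\cdot\delta\bigr).$$

- If $v\Vdash B$, define a term of type $B^*$:
$$D(B,v,a)=\lambda y_1\dots\lambda y_n.\langle d_u\rangle_{u\nVdash p}.$$
If $u\nVdash B_i$ for some $i$, take the least such $i$ and put $d_u=U(B_i,u,y_i)$. Otherwise $u\nVdash B$, so $v\not\le u$, and we put $d_u=e_{v,u}\,a$.

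Let $\mathsf{test}=\lambda y.\lambda\vec f.\lambda\vec e.\,U(A,r,y)$, where $\vec e$ lists all the $e_{v,u}$. The term $U(B,u,y)$ is a reduct of

$$f_{u,v}\,(\lambda a.\ y\,D(B_1,v,a)\cdots D(B_n,v,a)\,\pi_v).$$

By induction, $\mathsf{test}$ is thus a reduct of an intuitionistic program, so it belongs to $\mathcal S$. Since $t$ also has type $A^*$, we obtain $\mathsf{test}\ t\in\mathcal S$.

*Step 2: running the test.* Let $u\nVdash p$, and let $s_1,\dots,s_n$ be any terms. By the definition of $D$, the process

$$D(B,v,a)\star s_1\cdot\ldots\cdot s_n\cdot\pi_u\cdot\gamma\tag{1}$$

reduces either to $e_{v,u}\star a\cdot\gamma$ or, for some $i$ and $v'$, to

$$f_{u,v'}\star\bigl(\lambda a'.\mu\gamma'.(s_i\star\Sigma(B_i,v',a',\gamma'))\bigr)\cdot\gamma .\tag{2}$$

In particular, at most one of the arguments survives.

Say that a process *costs at most $j$* if it has a reduct in which the variables $\vec e$ have, in total, at least one and at most $j$ occurrences. By (1), (2) and induction on $B$,

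$$D(B,v,a)\star\Sigma(B,u,a',\gamma)\quad\text{costs at most }1.\tag{3}$$

Consider a context whose formulas are subformulas of $A$. Call a substitution $\theta$ *standard* if it sends each $x:B$ to some $D(B,v,a)$ and each $\alpha:B^\perp$ to some $\Sigma(B,v,a,\gamma)$.

*Claim.* Let $\theta$ be standard and let $B$ be a subformula of $A$. If a typed normal process $P$ has $j$ threads, then $P\theta$ costs at most $j$. If a normal term $s:B$ has $j$ threads, then every process $s\theta\star\Sigma(B,v,a,\gamma)$ costs at most $j$.

We prove both statements by induction on the expression. By Theorem IV.1, only the following cases occur.

- If $s$ is a variable, use (3).
- Let $s=\lambda x.s'$ and $B=B_1\to B'$. The stack is $D(B_1,v,a)\cdot\Sigma(B',v,a,\gamma)$. One reduction step leaves $s'$ under a standard substitution, facing $\Sigma(B',v,a,\gamma)$.
- If $s=\mu\alpha.P$, one step leaves $P$ under a standard substitution.
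- If $P=P_1\parallel P_2$, both threads and costs add up.
- If $P=s\star\alpha$, apply the induction hypothesis to $s$.
- Let $P=x\star t_1\cdot\ldots\cdot t_m\cdot\alpha$. Then $P\theta$ has the form (1), where each $s_i$ is either $t_i\theta$ or a term $D(B_i,u,a'')$ taken from $\alpha\theta$. If it reduces to $e_{v,u}\star a\cdot\gamma$, we are done. If it reduces to (2), apply the induction hypothesis to $t_i$, or use (3).

This proves the Claim.

*Step 3: reading off the axiom.* Apply the Claim to $t$. It follows that $\mathsf{test}\ t$ reduces to a program

$$\mu\alpha.\bigl(\lambda\vec f.\lambda\vec e.\mu\delta.N\star\alpha\bigr)\in\mathcal S,$$

where $N$ contains at least one and at most $k$ of the variables $e_{v,u}$. Let $E$ be the set of their indices.

By Subject Reduction, $N$ is typed with the original types of $\vec f$, $\vec e$ and $\delta$. The variables $e_{v,u}$ that do not occur in $N$ may instead be given the type $\top$. The program then has a type that is intuitionistically equivalent to $X(M,E)$. Hence $X(M,E)\in L(\mathcal S)\subseteq L$. ∎

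**Proof of Theorem 2.** Suppose that all programs of $\mathcal S$ are sequential and that one has an implicational type outside $\mathbf{IL}$. Its normal form belongs to $\mathcal S$, has the same type, and has one thread. By Theorem VII.2, $L(\mathcal S)$ contains some $X(M,\{(v,u)\})$.

Substitute $p$ for $g_w$ and $q$ for $o_w$ when $w\ge v$. For all other $w$, substitute $\top$ for $g_w$ and $p$ for $o_w$. Neither $u$ nor $r$ lies above $v$. So the conclusion becomes $p$, and each antecedent becomes one of

$$(p\to q)\to q,\qquad(p\to q)\to p,\qquad(\top\to p)\to p,\qquad p\to p.$$

All four follow intuitionistically from $(p\to q)\to p$. Thus $L(\mathcal S)$ contains Peirce's law and equals $\mathbf{CL}$.

Gödel logic is not classical, and it contains the non-intuitionistic formula $((p\to q)\to p')\to((q\to p)\to p')\to p'$. So it is not the logic of $\mathcal S$. ∎

Call the least $k$ satisfying Theorem VII.2 the **degree of parallelism** of $L$. It exists exactly when $L$ has an implicational theorem $A\notin\mathbf{IL}$: the type of $\mathsf{test}$ shows that $A^*$ intuitionistically implies an exchange axiom.

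**Corollary VII.3 (Hierarchy).** *Only $\mathbf{CL}$ has degree $1$. Gödel logic has degree $2$. The logic $\mathbf{BD}_k$ has degree exactly $k$, and $\mathbf{BW}_k$ has degree at least $k+1$.*

*Proof.* The proof of Theorem 2 shows that degree $1$ forces $L=\mathbf{CL}$.

Suppose that $X(M,E)\in L$ and $|E|=j$. Let $M'$ consist of $r$ and the first components of the pairs in $E$. This is a tree with at most $j+1$ nodes. Send each $w\in M$ to the greatest element $h(w)\le w$ of $M'$. The map $h$ is monotone. For $(v,u)\in E$, we have $h(v)=v\not\le h(u)$, because $h(u)\le u$. By Lemma VII.1, $M'$ is not a frame of $L$.

Every tree with at most $k$ nodes is a frame of $\mathbf{BD}_k$. Every tree with at most $k+1$ nodes is a frame of $\mathbf{BW}_k$. This gives the lower bounds, including the one for $\mathbf G=\mathbf{BW}_1$.

For the upper bounds, apply Lemma VII.1. For $\mathbf G$, take a root with two children $v,u$ and $E=\{(v,u),(u,v)\}$. For $\mathbf{BD}_k$, take the chain $0<\dots<k$ and $E=\{(i,i-1):1\le i\le k\}$. The case $\mathbf{BD}_1=\mathbf{CL}$ completes the first claim. ∎

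## VIII. Quantifiers

Fix a countable first-order signature, with individual variables $z$ and individual terms $m$. We extend the typing table as follows, with the usual eigenvariable conditions on $z$.

| Formula | Term | Stack |
|---|---|---|
| $\forall z\,B$ | $\lambda z.t$, if $t:B$ | $m\cdot\sigma$, if $\sigma:B[m/z]^\perp$ |
| $\exists z\,B$ | $(m,t)$, if $t:B[m/z]$ | $[z,x.P]$, if $P$ is typed under $x:B$ |

The new reductions are

$$\lambda z.t\star m\cdot\sigma\ \mapsto\ t[m/z]\star\sigma,\qquad(m,t)\star[z,x.P]\ \mapsto\ P[m/z][t/x].$$

Safety ignores individuals. The terms $\lambda z.t$ and $(m,t)$ are safe where $t$ is, and $m\cdot\sigma$ is safe where $\sigma$ is. The stack $[z,x.P]$ is safe at $w$ if $P$ is safe with $x$ placed at $w$. Programs may contain free individual variables.

**Theorem VIII.1.** *Theorems III.4, IV.1 and V.1 hold for the extended calculus, with instances counted as subformulas. For a nonempty elementary class $\mathcal K$, a formula is the type of a program in $\mathcal S_{\mathcal K}$ exactly when it is valid in all constant-domain models on $\mathcal K$.*

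*Proof.* Substitution of individual terms does not affect safety. The new cases of Subject Reduction are therefore those of $\wedge$ and $\vee$. The system remains orthogonal, and the analysis of normal processes is unchanged.

For termination, put $m\cdot\sigma$ in $\mathrm{St}(\forall z\,B)$ when $\sigma\in\mathrm{St}(B[m/z])$. Put $[z,x.P]$ in $\mathrm{St}(\exists z\,B)$ when $P[m/z][s/x]\in\mathsf{SN}$ for all $m$ and all $s\in\mathrm{Tm}(B[m/z])$. The proof of Theorem V.1 then applies, with $\theta$ also acting on individual variables and on types.

In a constant-domain model, both quantifiers are evaluated at the current world. The new cases of soundness are again those of $\wedge$ and $\vee$.

For completeness, add four kinds of extension at a world $w$. In each row, a safe process $P$ of the extension would yield the safe process shown, so the extension is stuck. The variable $z$ is chosen fresh, and $m$ is arbitrary.

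| Position | Extension | Process |
|---|---|---|
| denies $\forall z\,B$ | deny $B$ | $\lambda z.\mu\beta.P\star\alpha$ |
| asserts $\exists z\,B$ | assert $B$ | $x\star[z,y.P]$ |
| asserts $\forall z\,B$ | assert $B[m/z]$ | $P[\mu\gamma.(x\star m\cdot\gamma)/y]$ |
| denies $\exists z\,B$ | deny $B[m/z]$ | $(m,\mu\beta.P)\star\alpha$ |

There are still only countably many instances to schedule. Take the individual terms as the domain of the model on $F_\omega$, and conclude as before. ∎

The constant-domain logic of linear frames is first-order Gödel logic with truth values in $[0,1]$ [6, 22]. This completes the proof of Theorem 1.

## IX. Computing with $\lambda\mu_\parallel$

**Example IX.1 (Communication).** The linearity axiom $(A\to B)\vee(B\to A)$ has the program

$$\mathsf{lin}=\mu\gamma.\Bigl(\iota_0\bigl(\lambda x.\mu\alpha.(\iota_1(\lambda y.\mu\beta.(y\star\alpha\parallel x\star\beta))\star\gamma)\bigr)\star\gamma\Bigr).$$

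It is safe at $w$ exactly when any two worlds above $w$ are comparable. Of two events that each publish a value, one must be able to see the other.

Define the parallel operator of [2] by $s\parallel_a t=\mathsf{case}(\mathsf{lin},a.s,a.t)$. Every $\lambda_{\mathrm G}$-term then becomes a term of our calculus. When $s$ calls $a$ with a message $s'$ and a stack $\sigma$, reduction starts a copy of $t$ in which $a$ is replaced by

$$\lambda y.\mu\beta.(y\star\sigma\parallel s'\star\beta).$$

When this copy calls $a$ with a message $t'$ and a stack $\tau$, the call reduces to

$$t'\star\sigma\parallel s'\star\tau .$$

The two messages have been exchanged, as in [12]. The copy of $t$ runs inside the scope of the free variables of $s'$, so no further channel is needed to carry closures.

**Example IX.2 (Beyond hypersequents).** The axiom $A\vee(A\to B\vee\neg B)$ of $\mathbf{BD}_2$ has the program

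$$\mu\gamma.\Bigl(\iota_1\bigl(\lambda x.\mu\delta.(\iota_1(\lambda y.\mu\beta.(\iota_0x\star\gamma\parallel\iota_0y\star\delta))\star\delta)\bigr)\star\gamma\Bigr).$$

Each thread returns a value to an earlier request. Safety says that whenever $w_0\le w_1\le w_2$, either $w_1\le w_0$ or $w_2\le w_1$. This logic has no structural hypersequent calculus [17].

**Example IX.3 (A sequential logic).** The axiom $\neg A\vee\neg\neg A$ has the sequential program

$$\mu\gamma.\Bigl(\iota_0\bigl(\lambda x.\mu\alpha.(\iota_1(\lambda y.\mu\beta.(y\star x\cdot\mathsf{efq}))\star\gamma)\bigr)\star\gamma\Bigr).$$

It is safe at $w$ exactly when any two worlds above $w$ have a common upper bound. The sequential programs that are safe on such frames form a language for the logic of weak excluded middle. So the word "implicational" cannot be dropped from Theorem 2.

**Final Remark.** For implicational types, the logics strictly between $\mathbf{IL}$ and $\mathbf{CL}$ are exactly those that need parallel composition. The necessity theorem concerns call-by-name control and says nothing about mutable state. Our normalization theorem applies to all proofs of Gödel logic, but under the reductions of $\lambda\mu_\parallel$, not those of $\lambda_{\mathrm G}$. We leave two classifications open: the logics of sequential languages with negation and disjunction, and the logics of parallel languages that are not defined by safety.
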